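# On the resolution of general plane fat points of multiplicity at most 3: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico and Idà proved that a general union of simple, double and triple points of $\mathbb P^2$ of length at least 79 has the expected minimal free resolution. We give a short and elementary proof, valid in every characteristic. One degeneration to a conic reduces both the Hilbert function and the number of generators to a single interpolation problem for monomials, which we solve by hand.

MSC: 14N05, 13D02.

Keywords: fat points; minimal free resolution; monomial diagrams; projective plane.

## 1. Introduction.

How many generators does the ideal of a general fat point scheme $Z=m_1P_1+\dots+m_rP_r\subset\mathbb P^2$ need in each degree? Here $mP$ is the scheme of length $m(m+1)/2$ defined by $\mathcal I_P^m$. For $m=1,2,3$ it is called a simple, double or triple point.

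The answer is known for at most eight points ([F-H-H]), and it is the subject of a conjecture when the multiplicities are equal ([Ha]). That conjecture holds for simple points ([G-M]), double points ([I]) and triple points ([G-I]). Ballico and Idà settled the case where these three multiplicities are mixed, for length at least 79 and characteristic different from 2 and 3 ([B-I], Theorem 1.1). We give a new proof of their theorem, in the following form.

**Theorem 1.1.** *Let $Z\subset\mathbb P^2$ be a general union of $a$ simple, $b$ double and $c$ triple points, with $\ell=a+3b+6c\ge 78$. Let $v$ be the least non-negative integer with $\ell\le\binom{v+2}2$. Then $Z$ has the expected minimal free resolution: its Hilbert function is maximal, and a minimal set of generators of its ideal consists of $\binom{v+2}2-\ell$ forms of degree $v$ and $\max\{0,\,2\ell-v(v+2)\}$ forms of degree $v+1$.*

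The proof in [B-I], the only one we know of, applies the differential Horace method on $\mathbb P(\Omega_{\mathbb P^2})$. It relies on the inductions of [I] and [G-I], adds many initial cases to theirs, and takes the Hilbert function from [M]. We use none of these results. Our starting point is a criterion which applies to any zero-dimensional scheme.

Let $x,z$ be coordinates on $\mathbb A^2\subset\mathbb P^2$ and put $u=z-x^2$. Order the monomials $x^iu^j$ by increasing *weight* $i+4j$, and those of equal weight by increasing $j$:
$$1,\ x,\ x^2,\ x^3,\ x^4,\ u,\ x^5,\ xu,\ \dots$$
Let $F_\ell$ be the span of the first $\ell$ of them.

**Theorem 1.2.** *Let $X\subset\mathbb A^2$ be a zero-dimensional scheme of length $\ell\ge2$ on which no nonzero element of $F_\ell$ vanishes. Then, for general $t\neq0$, the image $X_t$ of $X$ under $(x,u)\mapsto(x,tu)$ has the expected minimal free resolution, in the sense of Theorem 1.1.*

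We prove this in Section 2, and we verify its hypothesis for general fat points in Section 3. The verification is an induction which removes one point at a time and ends in six explicit diagrams.

Both parts draw on earlier ideas. Conics are already the specializing curves in [I], [G-I] and [B-I]. Theorem 1.2 is an elementary use of the degeneration of $\mathbb P^2$ to $\mathbb P(1,1,4)$, whose connection with the tangent bundle is an instance of Hacking's construction [H].

The steps of Section 3 are the diagram reductions of Dumnicki and Jarnicki [D-J], from whom we also take the plan of reducing to finitely many diagrams. Dumnicki [D] applied these reductions to equal multiplicities at most 8 on Hirzebruch surfaces, extending work of Laface [L]; our diagrams come from those of $\mathbb F_4$. Since [D-J] and [D] assume characteristic zero, we prove the reductions we need, by limits in the spirit of [E]. Similar characteristic-free arguments occur in recent work on Nagata's conjecture (see [Ma], §2, and the references there).

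The ground field $\mathbb K$ is algebraically closed, of arbitrary characteristic.

## 2. Preliminaries and proof of Theorem 1.2.

**2.1.** Put $R=\mathbb K[x,z]=\mathbb K[x,u]$, and let $P_k\subset R$ be the space of polynomials of degree at most $k$ in $x,z$. Let $X\subset\mathbb A^2$ have length $\ell\geq 2$ and ideal $I\subset R$, and define $v$ as in Theorem 1.1. The degree $k$ part of the homogeneous ideal of $X$ is $I_k=I\cap P_k$. Let $\mu:I_v\otimes P_1\to I_{v+1}$ be the multiplication map.

The solutions in $R$ of $p_0+xp_1+zp_2=0$ are, in a unique way, of the form
$$(p_0,p_1,p_2)=(-xf-ug,\ f-xg,\ g),\qquad f,g\in R.$$
All three $p_i$ lie in $I$ if and only if $f$ and $g$ do. Hence $\ker\mu\cong M_v\cap I^{\oplus2}$, where
$$M_k=\{(f,g)\in R^{\oplus 2}\ :\ xf+ug,\ \ f-xg,\ \ g\ \in P_k\}.$$

We claim that $X$ has the expected resolution as soon as
$$P_{v-1}\cap I=0,\qquad \dim(P_v\cap I)\le\tbinom{v+2}2-\ell,\qquad \dim (M_v\cap I^{\oplus2})\le\max\{0,\,v(v+2)-2\ell\}.\tag{$*$}$$
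Indeed, the second condition gives $H^1(\mathcal I_X(v))=0$. By the Castelnuovo–Mumford lemma ([Mu], Lecture 14), this implies that $H^1(\mathcal I_X(k))=0$ for all $k\ge v$ and that the homogeneous ideal is generated in degrees at most $v+1$. Together with the first condition, this shows that the Hilbert function is maximal. In particular
$$3\dim I_v-\dim I_{v+1}=v(v+2)-2\ell .$$
The third condition now says that $\mu$ has maximal rank, so its cokernel has dimension $\max\{0,2\ell-v(v+2)\}$. This proves the claim.

Each space in $(*)$ is the kernel of the restriction to $X$ of a fixed finite-dimensional space. So $(*)$ is an open condition in flat families of finite subschemes of $\mathbb A^2$.

**Remark 2.2.** All our degenerations use the following form of semicontinuity. Let $W_t\subset R^{\oplus r}$ be the span of finitely many vectors which depend polynomially on $t$ and are linearly independent for $t=0$. Then for general $t$
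$$\dim (W_t\cap I^{\oplus r})\le\dim (W_0\cap I^{\oplus r}),$$
because the rank of these vectors in $(R/I)^{\oplus r}$ is lower semicontinuous.

**Notations 2.3.** The *initial term* of a nonzero element of $R^{\oplus r}=\mathbb K[x,u]^{\oplus r}$ is its part of lowest degree in $u$. For a subspace $W$, let $\operatorname{in}W$ be the span of the initial terms of its elements.

Let $V_n\subset R$ be the span of the monomials of weight at most $n$. Summing $n+1-4j$ over $0\le j\le n/4$ gives
$$\dim V_{2k}=\binom{k+2}2,\qquad \dim V_{2k-1}=\left\lceil \frac{k(k+2)}2\right\rceil .$$

**Lemma 2.4.** *We have $\operatorname{in}P_k\subset V_{2k}$ and $\operatorname{in}M_k\subset V_{2k-1}\oplus V_{2k-1}$. Moreover, if $k=2n+1$ and $(f,g)\in\operatorname{in}M_k$, then the coefficient of $xu^n$ in $f$ equals the coefficient of $u^n$ in $g$.*

**Proof.** Write $\bar p\in\mathbb K[x]$ for the restriction of $p$ to the conic $u=0$, that is, $z=x^2$. If $u^jp\in P_k$, then $p\in P_{k-2j}$. Hence $\deg\bar p\le2k-4j$, and $u^j\bar p\in V_{2k}$.

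In the same way, if $u^j(f,g)\in M_k$, then $(f,g)\in M_{k-2j}$. Hence $x\bar f$ and $\bar f-x\bar g$ have degree at most $2k-4j$. It follows that $\bar f$ and $\bar g$ have degree at most $2k-4j-1$, which gives the second inclusion.

It suffices to check the last assertion on the initial terms $u^j(\bar f,\bar g)$. Both coefficients are zero unless $j=n$, and in that case $(f,g)\in M_1$. The space $M_1$ is spanned by $(1,0)$, $(x,1)$ and $(-u,x)$, which correspond to the three Koszul relations among $1,x,z$. For each of these pairs, the coefficient of $x$ in $\bar f$ is the constant term of $\bar g$. ∎

**Proof of Theorem 1.2.** Let $I$ and $I(t)$ be the ideals of $X$ and $X_t$. Thus $f\in I(t)$ if and only if $f(x,tu)\in I$.

A finite-dimensional space $W\subset R^{\oplus r}$ has a basis whose initial terms form a basis of $\operatorname{in}W$: take one adapted to the filtration by powers of $u$. If a basis element $w$ has order $j$ in $u$, then $t^{-j}w(x,tu)$ is polynomial in $t$, and its value at $t=0$ is the initial term of $w$. By Remark 2.2, for general $t$,
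$$\dim (W\cap I(t)^{\oplus r})\le\dim(\operatorname{in}W\cap I^{\oplus r}).$$
So it is enough to prove $(*)$ for $I$, with $P_{v-1},P_v,M_v$ replaced by their initial spaces.

By hypothesis $R=F_\ell\oplus I$. Each $V_n$ contains $F_\ell$ or is contained in it, so
$$\dim (V_n\cap I)=\max\{0,\ \dim V_n-\ell\}.$$
With Lemma 2.4, this gives the first two conditions.

For the third, put $N=\lceil v(v+2)/2\rceil$ and $J=V_{2v-1}\cap I$. Then $\operatorname{in}M_v\cap I^{\oplus2}\subset J\oplus J$. If $\ell\ge N$, then $J=0$. If $\ell<N$ and $v$ is even, then $\dim (J\oplus J)=v(v+2)-2\ell$.

Finally, let $\ell<N$ and $v=2n+1$. The last monomial of $V_{2v-1}$ is $xu^n$, and it does not belong to $F_\ell$. There is $f_0\in F_\ell$ such that $f=xu^n-f_0$ lies in $J$. By Lemma 2.4, $(f,0)\notin\operatorname{in}M_v$. Therefore
$$\dim(\operatorname{in}M_v\cap I^{\oplus2})\le2(N-\ell)-1=v(v+2)-2\ell.\qquad ∎$$

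## 3. Proof of Theorem 1.1.

### 3.1 Reduction to a statement on diagrams.

**Notations 3.1.1.** A *diagram* is a finite, possibly empty, sequence $d=(d_1,\dots,d_s)$ of positive integers which first weakly increases and then weakly decreases. Equivalently, each set $\{i: d_i>j\}$ consists of consecutive integers. Its *size* is $|d|=\sum d_i$. We set
$$V(d)=\langle\, x^{i-1}y^j\ :\ 1\le i\le s,\ \ 0\le j<d_i\,\rangle\subset\mathbb K[x,y].$$
We denote by $H(d;a,b,c)$ the statement:

> No nonzero element of $V(d)$ vanishes on a general union of $a$ simple, $b$ double and $c$ triple points of the $(x,y)$-plane.

By semicontinuity, it suffices to exhibit one such union. The statement is true for the empty diagram.

On the open set $x\ne0$ of $\mathbb A^2$, take $x$ and $y=u/x^4$ as coordinates. The monomials in $x,u$ of weight $i-1$ become the monomials $x^{i-1}y^j$ with $0\le j<h_i$, where
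$$h_i=\lceil i/4\rceil,\qquad (h_1,h_2,\dots)=(1,1,1,1,2,2,2,2,3,\dots).$$
Thus $F_\ell=V(D_\ell)$, where $D_\ell$ is the diagram of size $\ell$ of the form $(h_1,\dots,h_{s-1},r)$ with $1\le r\le h_s$. Our aim is to prove $H(D_\ell;a,b,c)$.

**Lemma 3.1.2.** *Assume $H(d;a,b,c)$. Given integers $k_i\ge0$, let $W$ be spanned by the $x^{i-1}y^j$ with $k_i\le j<k_i+d_i$. Then no nonzero element of $W$ vanishes on a general union of $a$ simple, $b$ double and $c$ triple points.*

**Proof.** For $t\ne0$, the substitution $y\mapsto1+ty$ is an automorphism of the plane. It carries $W$ to the span of the polynomials $x^{i-1}(1+ty)^{k_i}y^j$ with $0\le j<d_i$. At $t=0$ these form a basis of $V(d)$, so Remark 2.2 applies. ∎

**Remark 3.1.3.** The *transpose* $d^*$ of $d$ is defined by $d^*_j=\#\{i:d_i\ge j\}$. Exchanging $x$ and $y$ and applying Lemma 3.1.2 to $d^*$, we see that $H(d^*;a,b,c)$ implies $H(d;a,b,c)$.

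Also, $H(d;a,b,c)$ is unaffected by writing $d$ in reverse order: substitute $1/x$ for $x$ and multiply by $x^{s-1}$.

### 3.2 Removing one point at a time.

**3.2.1. Definition of a step.** A *right $m$-step* subtracts from the last $m$ entries of a diagram $(d_1,\dots,d_s)$ one of the following vectors $\sigma$.

| $m$ | $\sigma$ | condition |
|---|---|---|
| 1 | $(1)$ | none |
| 2 | $(1,2)$ | none |
| 2 | $(2,1)$ | $d_s=1$ |
| 3 | $(1,2,3)$ | none |
| 3 | $(1,3,2)$ | $d_s=2$ |
| 3 | $(2,3,1)$ | $d_s=1$ |
| 3 | $(3,2,1)$ | $(d_{s-1},d_s)=(2,1)$ |

We then delete any final zeros, and we require the result to be a diagram. A *left $m$-step* is the mirror image of a right one. Each lowers the size by $m(m+1)/2$.

**Lemma 3.2.2.** *Let $d'$ be obtained from $d$ by an $m$-step. If $H$ holds for $d'$ and some numbers of points, then it holds for $d$ with one more point of multiplicity $m$.*

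**Proof.** By Remark 3.1.3 we may assume that the step is a right one. Extend $\sigma$ by zeros on the left to $(\sigma_1,\dots,\sigma_s)$. In every line of the table, and for $0\le j<m$, the indices $i$ with $\sigma_i>j$ are the $m-j$ largest indices with $d_i>j$.

Let $Q_t=(1/t,0)$. A polynomial $\sum f_j(x)y^j$ vanishes on $mQ_t$ exactly when $(1-tx)^{m-j}$ divides $f_j$ for all $j<m$. For fixed $j$, the indices with $d_i>j$ are consecutive. Hence the subspace of $V(d)$ vanishing on $mQ_t$ has the basis
$$(1-tx)^{\max\{m-j,\,0\}}\,x^{i-1}y^j,\qquad \sigma_i\le j<d_i .$$
At $t=0$ these become distinct monomials, spanning a space $W$ as in Lemma 3.1.2 for the diagram $d'$, with $k_i=\sigma_i$.

So there is a union $Z'$ of the given numbers of points on which no nonzero element of $W$ vanishes. For general $t$, the point $Q_t$ is not in $Z'$, and by Remark 2.2 no nonzero element of $V(d)$ vanishes on $Z'\cup mQ_t$. ∎

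**Notations 3.2.3.** For a sequence $(d_1,\dots,d_s)$ of positive integers, put $e_i=h_i-d_i$. We call the sequence *admissible* if all $e_i\ge0$ and
$$e_i=0\ \text{ for } i\le s-3,\qquad\qquad e_{i+1}\ge\tfrac32\,e_i\ \text{ for } i<s .$$
An admissible sequence is a diagram, since it agrees with $(h_i)$ as long as $e_i=0$, and $e_{i+1}>0$ implies $e_{i+1}\geq e_i+1$ and hence $d_{i+1}\le d_i$. Every $D_\ell$ is admissible.

**Lemma 3.2.4.** *Let $d$ be admissible with $|d|\ge33$, and let $m\in\{1,2,3\}$. If $m=3$, assume that $6$ divides $|d|$. Then some right $m$-step takes $d$ to an admissible diagram.*

**Proof.** Since $h_1+\dots+h_{14}=32$, we have $s\ge15$. Let $i\in\{s-2,s-1\}$. Then $h_i\ge4$ and
$$1\le d_{i+1}\le h_{i+1}-\tfrac32e_i=d_i+(h_{i+1}-h_i)-\tfrac12e_i .\tag{$**$}$$
If $d_i=1$, then $e_i\ge3$, which contradicts $(**)$. So $d_{s-2},d_{s-1}\ge2$. For $m=1$ we subtract $(1)$. For $m=2$ we subtract $(1,2)$ if $d_s\ge2$, and $(2,1)$ otherwise.

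Now let $m=3$, and suppose $d_i=2$. Then $e_i\geq 2$, so $(**)$ gives $d_{i+1}\le2$. Equality requires $h_i=4$ and $h_{i+1}=5$, that is, $i=16$. In that case $(e_{16},e_{17})=(2,3)$ and $e_{15}\le1$. Moreover $s=17$, since otherwise $e_{18}\ge5=h_{18}$. Then $|d|$ is 39 or 40, which is excluded.

Thus $d_i=2$ forces $d_{i+1}=1$, and hence $i=s-1$. We conclude that $d_{s-2}\ge3$, and that either $d_{s-1}\ge3$ or $(d_{s-1},d_s)=(2,1)$. In the first case we subtract $(1,2,3)$, $(1,3,2)$ or $(2,3,1)$, according as $d_s\ge3$, $d_s=2$ or $d_s=1$. In the second case we subtract $(3,2,1)$.

In all cases no entry becomes negative, and zeros appear only at the end. The step adds $\sigma$ to $(e_i)$, and the positions to the right of the largest entry of $\sigma$ are deleted. The part of $\sigma$ up to its largest entry is one of
$$(1),\ (2),\ (3),\ (1,2),\ (1,3),\ (2,3),\ (1,2,3).$$
Each of these satisfies $\sigma_{i+1}\ge\frac32\sigma_i$, so the result is admissible. ∎

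### 3.3 Initial cases and proof of Theorem 1.1.

**Lemma 3.3.1.** *If $d$ is admissible of size 60, then $H(d;0,0,10)$ holds.*

**Proof.** Since $h_1+\dots+h_{20}=60$, we have $20\le s\le22$ and $e_{s-2}+e_{s-1}+e_s=6(s-20)$. Also $e_s\le5$, hence $e_{s-1}\le3$ and $e_{s-2}\le2$. So either $s=20$ and all $e_i$ vanish, or $s=21$ and $(e_{19},e_{20},e_{21})$ is one of $(0,1,5)$, $(1,2,3)$, $(0,2,4)$.

By Remark 3.1.3 we may replace $d$ by $d^*$. The four transposes are listed below in the same order. To each we apply seven left 3-steps, of which the first six subtract $(3,2,1)$ from the first three entries.

| $d^*$ | after 4 steps | after 5 | after 6 | after 7 |
|---|---|---|---|---|
| (20,16,12,8,4) | (8,8,8,8,4) | (5,6,7,8,4) | (2,4,6,8,4) | (1,5,8,4) |
| (21,16,12,8,3) | (9,8,8,8,3) | (6,6,7,8,3) | (3,4,6,8,3) | (2,5,8,3) |
| (21,17,13,7,2) | (9,9,9,7,2) | (6,7,8,7,2) | (3,5,7,7,2) | (3,6,7,2) |
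| (21,17,12,7,3) | (9,9,8,7,3) | (6,7,7,7,3) | (3,5,6,7,3) | (3,5,7,3) |

By Lemma 3.2.2, three right 3-steps finish each of the first three cases:
$$\begin{aligned}
(1,5,8,4)&\to(1,4,6,1)\to(1,2,3)\to\emptyset,\\
(2,5,8,3)&\to(2,4,6)\to(1,2,3)\to\emptyset,\\
(3,6,7,2)&\to(3,5,4)\to(2,3,1)\to\emptyset .
\end{aligned}$$

In the fourth case, one more left 3-step gives $(3,6,3)$, with two triple points still to be imposed. Place them at $(\alpha,0)$ and $(\beta,1)$, where $\alpha\beta\ne0$ and $\alpha^2\ne\beta^2$, and let $f\in V(3,6,3)$ vanish on both. As $f$ has degree at most 2 in $x$, it vanishes on the lines $y=0$ and $y=1$. So $f=y(y-1)g$, where
$$g=\lambda+xB(y)+\nu x^2,\qquad \lambda,\nu\in\mathbb K,\quad\deg B\le3,$$
and $g$ vanishes to order at least 2 at both points. Then $g-x\,\partial g/\partial x=\lambda-\nu x^2$ vanishes at $x=\alpha$ and at $x=\beta$, so $\lambda=\nu=0$. Now $B$ has double roots at 0 and 1, so $B=0$. ∎

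**Lemma 3.3.2.** *If $d$ is admissible of size 30, then $H(d;0,8,1)$ holds. If moreover $e_{s-2}=0$, then $H(d;0,10,0)$ holds.*

**Proof.** Since $h_1+\dots+h_{13}=28$, we have $s=14$ or $s=15$. If $s=14$, the $e_i$ add up to 2, so $(e_{12},e_{13},e_{14})=(0,0,2)$ and $d^*=(14,10,5,1)$. If $s=15$, they add up to 6 and $e_{15}\le3$, so $(e_{13},e_{14},e_{15})=(1,2,3)$ and $d^*=(15,10,5)$.

In both cases a right 3-step takes $d^*$ to $(14,8,2)$, and a right 2-step then gives $(14,7)$. If $e_{s-2}=0$, we are in the first case, and we can also use three right 2-steps:
$$(14,10,5,1)\to(14,10,3)\to(14,9,1)\to(14,7).$$
Finally, seven left 2-steps, each subtracting $(2,1)$, take $(14,7)$ to the empty diagram. We conclude by Lemma 3.2.2 and Remark 3.1.3. ∎

**Corollary 3.3.3.** *If $\ell=a+3b+6c\ge78$, then $H(D_\ell;a,b,c)$ holds.*

**Proof.** For $a\ge3$, the statement $H(d;a-3,b+1,c)$ implies $H(d;a,b,c)$. Indeed, omitting one double point leaves a space of dimension at most 3, and three general simple points cut it down to zero. So we may assume $a\le2$. Then $3b+6c\ge78$, since it is a multiple of 3.

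Starting from $D_\ell$, we use Lemma 3.2.4 to make $a$ right 1-steps, and then continue with right steps as follows.

- If $c\ge10$, we make $b$ 2-steps and then $c-10$ 3-steps. We reach size 60, and Lemma 3.3.1 applies.
- If $1\le c\le9$, then $b\ge8$. We make $b-8$ 2-steps and then $c-1$ 3-steps. We reach size 30, and the first part of Lemma 3.3.2 applies.
- If $c=0$, then $b\geq 26$. We make $b-10$ 2-steps and reach size 30. The condition "$e_i=0$ for $i\le s-2$" holds for $D_\ell$ and is preserved by right 1-steps and 2-steps. So the second part of Lemma 3.3.2 applies.

Every step starts from size at least 33, and every 3-step starts from a size divisible by 6, as Lemma 3.2.4 requires. Lemma 3.2.2 now gives $H(D_\ell;a,b,c)$. ∎

**Proof of Theorem 1.1.** By Corollary 3.3.3 and Notations 3.1.1, there is a union $X\subset\{x\ne0\}\subset\mathbb A^2$ of $a$ simple, $b$ double and $c$ triple points on which no nonzero element of $F_\ell$ vanishes. The map $(x,u)\mapsto(x,tu)$ is an automorphism of $\mathbb A^2$ for $t\ne0$, so $X_t$ is a union of fat points with the same multiplicities. By Theorem 1.2, $X_t$ satisfies $(*)$ for general $t$.

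Condition $(*)$ is open, and the space of configurations of distinct points is irreducible. Hence the general union $Z$ satisfies $(*)$, and by 2.1 it has the expected minimal free resolution. ∎
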